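\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\af}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\rr}{\mathfrak r}
\newcommand{\sss}{\mathfrak s}
\newcommand{\uu}{\mathfrak u}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\MM}{\mathbb M}
\newcommand{\CC}{\mathbb C}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\nonM}{\mathrm{non}(\mathcal M)}
\newcommand{\covM}{\mathrm{cov}(\mathcal M)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ro}{\operatorname{ro}}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
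\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thm}{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Splitting and reaping between $\bb$ and $\dd$]{Splitting and reaping strictly between\\ the bounding and dominating numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct three-dimensional arrays of ccc extensions containing Mathias--Prikry reals for ultrafilters which are restricted along one axis and fully generic along another. With them we prove the consistency of $\bb<\rr=\uu<\dd$ and of $\bb<\sss<\dd$, in both cases with arbitrary uncountable regular values and without large cardinals. Thus $\uu<\dd$ does not imply $\bb=\uu$, and $\bb<\sss$ does not imply $\sss=\dd$.
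\end{abstract}
\maketitle

\section{Introduction}\label{SecIntro}

We prove that the ultrafilter number $\uu$ can lie strictly between the bounding number $\bb$ and the dominating number $\dd$, and that the splitting number $\sss$ can do so as well. Our models are three-dimensional arrays of ccc extensions. They follow an idea of Fischer, Friedman, Mej\'ia and Montoya \cite{FFMM}, who attached a third axis to a matrix iteration so that each axis controls a different cardinal characteristic. The new ingredient is a Mathias--Prikry real for an ultrafilter which is restricted along one axis and fully generic along another.

ZFC proves $\bb\leq\rr\leq\uu$ and $\sss\leq\dd$, where $\rr$ is the reaping number (see \cite{Blass} for the definitions and the standard inequalities). Proper forcing gives models of $\bb<\sss$ and of $\uu<\dd$ in which $\cc=\aleph_2$ \cite{Sh84,BS87}. Blass and Shelah \cite{BS89} introduced matrix iterations to force $\uu<\dd$ with arbitrary regular values. For $\bb<\sss$, larger values were obtained by Fischer and Stepr\=ans \cite{FS}, and arbitrary regular ones by Brendle and Fischer \cite{BF}. More matrix models for these cardinals appear in \cite{Mejia}.

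In all the models known to us, however, $\rr<\dd$ comes together with $\bb=\rr$, and $\bb<\sss$ comes together with $\sss=\dd$. This is unavoidable for any finite support (FS) iteration that cofinally often adds a real unsplit by the current model (Proposition \ref{dichotomy}). The models of \cite{GKMSsplit}, which separate $\sss$ and $\rr$ from all of Cicho\'n's diagram, have $\sss\leq\bb$ and $\dd\leq\rr$. So the following has, to our knowledge, remained open.

\begin{problem}
Is $\bb<\rr<\dd$ consistent? Is $\bb<\sss<\dd$ consistent?
\end{problem}

Aubrey \cite{Aubrey} proved that $\rr\geq\min\{\uu,\dd\}$, so the first question is the same as asking for $\bb<\uu<\dd$. We answer both questions positively. The three cardinals $\kappa$, $\mu$ and $\theta$ below are the lengths of the three axes.

\begin{thm}
Let $\kappa<\mu$ and $\theta$ be uncountable regular cardinals, and let $\lambda=\lambda^{\aleph_0}\geq\mu,\theta$. Then there is a ccc poset forcing
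\begin{gather*}
\sss=\nonM=\kappa,\qquad \rr=\covM=\mu,\\
\bb=\min\{\kappa,\theta\},\qquad \dd=\max\{\mu,\theta\},\qquad \af\leq\kappa,\qquad \cc=\lambda.
\end{gather*}
\end{thm}

The choice $\theta>\mu$ yields $\bb=\af<\rr=\uu<\dd$, and the choice $\theta<\kappa$ yields $\bb<\sss<\dd$.

Generic reals that are restricted in one direction and full in another are proposed in \cite[Sect.~7]{FFMM} as a way to split the right side of Cicho\'n's diagram. It is reported there that the attempts to add them broke the complete embeddings of the system. In our setting the difficulty is that an ultrafilter must be chosen in a low row of a matrix, while its Mathias--Prikry forcing must preserve an unbounded family over the top row. We therefore require a covering property not only of the iteration, but of every amalgam of finitely many copies of it along its rows. A compactness lemma for such amalgams (Lemma \ref{compact}) then allows us to run the partition argument of \cite{BS89} for all copies of the new ultrafilter at once. The third axis is cut out at the end by a chain of elementary submodels, following Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}.

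Section \ref{SecUnsplit} explains why fully generic unsplit reals cannot work. Section \ref{SecCoherent} describes the matrix, its amalgams and the covering property. Section \ref{SecUf} constructs the ultrafilters, and Section \ref{SecMain} proves the theorem. We close with some questions in Section \ref{SecQ}.

\medskip

All our iterands are of the following kind.

\begin{definition}\label{DefMathias}
Let $F$ be a proper filter on $\omega$ containing the cofinite sets. The \emph{Mathias--Prikry poset} $\MM(F)$ consists of the pairs $(s,Y)$ with $s\in[\omega]^{<\omega}$ and $Y\in F$. Here $(t,Z)\leq(s,Y)$ iff $t$ end-extends $s$, $t\setminus s\subseteq Y$ and $Z\subseteq Y$. We call $s$ the \emph{stem}.
\end{definition}

The generic real, which is the union of the stems, is almost contained in every member of $F$. It has infinite intersection with every $F$-positive set of the ground model. We write $\ro(\PP)$ for the completion of a poset $\PP$, and we identify conditions with their images in it.

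\section{Unsplit reals and unbounded families}\label{SecUnsplit}

For an infinite $m\subseteq\omega$ let $n_m(k)=\min(m\setminus k)$. The arguments in this section are variants of those of Nyikos \cite{Nyikos} and of Blass and Mildenberger \cite{BM}.

\begin{lemma}\label{next}
Let $f,g\in\omega^\omega$ be nondecreasing and let $m\subseteq\omega$ be infinite. Assume that $f(n_m(k))\leq g(k)$ for infinitely many $k$, and that $E=\{n:f(n)\leq g(n)\}$ does not split $m$. Then $f\leq^*g\circ n_m$.
\end{lemma}
\begin{proof}
For each of those $k$ we have $n_m(k)\in E$. So $m\cap E$ is infinite, and hence $m\subseteq^*E$. Therefore $f(k)\leq f(n_m(k))\leq g(n_m(k))$ for almost all $k$.
\end{proof}

\begin{prop}\label{dichotomy}
Let $\mu$ be uncountable and regular. Assume that $\la m_\xi:\xi<\mu\ra$ is a sequence of infinite subsets of $\omega$ such that each $x\subseteq\omega$ splits $m_\xi$ for only boundedly many $\xi$. Then $\bb=\rr=\mu$ or $\sss=\dd=\mu$.
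\end{prop}
\begin{proof}
Clearly $\rr\leq\mu\leq\sss$. If $\bb\geq\mu$ then $\bb=\rr=\mu$. Otherwise, fix an unbounded family $B$ of nondecreasing functions with $|B|<\mu$. Given a nondecreasing $f$, choose $\xi$ such that none of the sets $\{n:f(n)\leq g(n)\}$ for $g\in B$ splits $m_\xi$. Some $g\in B$ is not dominated by $f\circ n_{m_\xi}$, and then $f\leq^*g\circ n_{m_\xi}$ by Lemma \ref{next}. Thus $\dd\leq\mu$, so $\sss=\dd=\mu$.
\end{proof}

Consider an FS iteration of nontrivial ccc posets, of cofinality $\mu$, which cofinally often adds a real unsplit by the current model. It adds such a sequence, and its Cohen reals give $\sss\leq\nonM\leq\mu\leq\covM\leq\rr$. So it forces $\bb=\sss=\rr$ or $\sss=\rr=\dd$. For this reason our unsplit reals will be arranged along $\kappa\times\mu$ instead of a linear order.

\section{Coherent systems and their amalgams}\label{SecCoherent}

Throughout Sections \ref{SecCoherent} and \ref{SecUf}, $\kappa<\mu<\nu$ are uncountable regular cardinals with $\nu^\kappa=\nu$. We also assume that the ground model $V$ contains nondecreasing functions $\la d_\beta:\beta<\nu\ra$ such that
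\begin{equation}\label{D}
\text{for each $f\in\omega^\omega$ and all large enough $\beta<\nu$, }\ \exists^\infty k\ \big(f(k)\leq d_\beta(k)\big).
\end{equation}

We first recall iterations with partial memory, which go back to Hechler \cite{Hechler}. Let $\prec$ be a well-founded strict partial order on a set $J$ of \emph{nodes}, and put $J_j=\{j':j'\prec j\}$. A set of nodes is \emph{closed} if it is downward closed. The posets $\PP_A$, for closed $A$, are defined by recursion from $\PP_{J_j}$-names $\dot F_j$ for filters as in Definition \ref{DefMathias}.

A condition in $\PP_A$ is a finite function $p$ with $\dom p\subseteq A$ and $p(j)=(s,\dot Y)$, where $s\in[\omega]^{<\omega}$ and $\dot Y$ is a nice $\PP_{J_j}$-name forced to be in $\dot F_j$. We put $q\leq p$ iff $\dom p\subseteq\dom q$ and $q\re J_j\Vdash q(j)\leq p(j)$ for all $j\in\dom p$. The following facts are standard and follow directly from the definition.
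\begin{enumerate}[({M}1)]
\item Two conditions with the same stems on their common domain are compatible. Hence $\PP_A$ is ccc.
\item Let $A_1,\dots,A_n$ be closed sets that contain a closed set $A$ and are pairwise disjoint outside $A$. If $q_i\in\PP_{A_i}$, and $q\in\PP_A$ extends every $q_i\re A$, then $q\cup\bigcup_iq_i\re(A_i\setminus A)$ extends $q$ and every $q_i$.
\item In particular, if $A\subseteq A'$ are closed then $\PP_A\lessdot\PP_{A'}$ and $p\re A$ is a reduction of $p\in\PP_{A'}$. So if $p$ forces a statement about the $\PP_A$-extension, then $p\re A$ forces it too.
\item Along any well-ordering of $A$ that extends $\prec$, the poset $\PP_A$ is equivalent to the FS iteration of the posets $\MM(\dot F_j)$, each computed in the $\PP_{J_j}$-extension.
\end{enumerate}

\begin{definition}[The matrix]\label{DefMatrix}
Fix $\Delta:\mu\to\kappa$ such that $\Delta(\eta)=\eta$ for $\eta<\kappa$ and every value is taken unboundedly often. Order $\mu$ by
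\[\eta'\prec\eta\iff\eta'<\eta\text{ and }\Delta(\eta')\leq\Delta(\eta).\]
For $\alpha\leq\kappa$ and $\xi\leq\mu$, let $\PP_{\alpha,\xi}$ be the poset of the closed set $\{\eta<\xi:\Delta(\eta)<\alpha\}$, and let $V_{\alpha,\xi}$ be its extension. So $\dot F_\eta$ is a $\PP_{\Delta(\eta)+1,\eta}$-name. Let $m_\eta$ be the generic real at $\eta$.

For $\eta<\kappa$, the filter $F_\eta$ is generated by the cofinite sets and the complements of the $m_{\eta'}$ with $\eta'<\eta$. It is proper by genericity. For $\kappa\leq\eta<\mu$, $F_\eta$ will be an ultrafilter of $V_{\Delta(\eta)+1,\eta}$, chosen in Section \ref{SecUf}.
\end{definition}

This is a simple matrix iteration in the sense of \cite{BCM}. Its first $\kappa$ nodes add an almost disjoint family, as in \cite[Sect.~4]{FFMM}.

\begin{definition}[Frames]\label{DefFrame}
A \emph{frame} is a nonempty finite set $S\subseteq\omega$ with a symmetric function $\delta:S\times S\to\kappa+1$ such that
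\[\delta(x,y)=\kappa\iff x=y,\qquad\delta(x,z)\geq\min\{\delta(x,y),\delta(y,z)\}.\]
An \emph{embedding} of frames is a map preserving $\delta$. A \emph{partial embedding} of $S$ into $T$ is an embedding of a subframe of $S$ into $T$.

For $\alpha<\kappa$, an \emph{$\alpha$-frame} is a frame on which $\delta\geq\alpha$. The \emph{$\alpha$-sum} of finitely many $\alpha$-frames is their disjoint union, with $\delta=\alpha$ between different summands. It is again an $\alpha$-frame.
\end{definition}

There are $\kappa$ many frames. A frame is a pattern for gluing copies of the matrix, as follows.

\begin{definition}[Amalgams]\label{DefAmalgam}
Let $S$ be a frame and $\xi\leq\mu$. The nodes of $J^S_\xi$ are the pairs $(\eta,X)$ where $\eta<\xi$ and $X$ is a class of the equivalence relation $\delta(x,y)>\Delta(\eta)$ on $S$. Put $(\eta',X')\prec(\eta,X)$ iff $\eta'\prec\eta$ and $X\subseteq X'$.

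For $x\in S$, let $\sigma_x(\eta)$ be the node $(\eta,X)$ with $x\in X$. Then $\sigma_x$ identifies $(\xi,\prec)$ with a closed subset of $J^S_\xi$. We place the name $\sigma_x(\dot F_\eta)$ at $(\eta,X)$; it does not depend on $x\in X$. The resulting poset is $\PP^S_\xi$.
\end{definition}

Thus $\PP^S_\xi$ is generated by the copies $\sigma_x(\PP_{\kappa,\xi})$, and the copies index by $x$ and $y$ share exactly $\PP_{\delta(x,y),\xi}$. For a one-point frame we get $\PP_{\kappa,\xi}$ itself, and the amalgam along a $0$-sum is the product of the amalgams along the summands.

An embedding $\psi:S\to T$ identifies $J^S_\xi$ with a closed subset of $J^T_\xi$. So it induces a complete embedding $\PP^S_\xi\to\PP^T_\xi$, also called $\psi$. For a subframe $S'\subseteq S$, we write $r\re S'$ for the restriction of $r\in\PP^S_\xi$ to $J^{S'}_\xi$. For a partial embedding $\varphi$, we write $\varphi(r)$ for $\varphi(r\re\dom\varphi)$.

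\begin{definition}\label{DefMenger}
Fix $\xi\leq\mu$ and a frame $S$.
\begin{enumerate}[(1)]
\item A \emph{test} on $S$ is a triple $\tau=(T,b,\la\varphi_j:j<p\ra)$, where $T$ is a frame, $b\in\ro(\PP^T_\xi)$, $p<\omega$, and each $\varphi_j$ is a partial embedding of $S$ into $T$. A condition $r\in\PP^S_\xi$ \emph{passes} $\tau$ if
\[b\wedge\bigwedge_{j<p}\varphi_j(r)\neq0.\]
\item A \emph{net} on $S$ is a set of at most $\kappa$ tests on $S$. To pass a net is to pass one of its members.
\item A \emph{scheme} on $S$ is a family $\Oo=\la\Oo_{k,n}:k,n<\omega\ra$ of nets on $S$ that is increasing in $n$. For $d\in\omega^\omega$ and $m<\omega$ put
\[\Oo_k=\bigcup_{n<\omega}\Oo_{k,n},\qquad\Oo[d,m]=\bigcup_{k\geq m}\Oo_{k,d(k)}.\]
The scheme \emph{covers} if every $r\in\PP^S_\xi$ passes every $\Oo_k$.
\end{enumerate}
We say that \emph{stage $\xi$ is Menger} if, for every frame $S$ and every covering scheme $\Oo$ on $S$, there is a club of $\beta<\nu$ such that every $r\in\PP^S_\xi$ passes $\Oo[d_\beta,m]$ for all $m<\omega$.
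\end{definition}

The name refers to the theorem of \cite{CRZ} that $\MM(F)$ adds no dominating reals iff $F$ is a Menger space. Note that a test passed by $r$ is passed by every weaker condition.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item Every stage $\xi\leq\kappa$ is Menger.
\item If $\xi\leq\mu$ is a limit ordinal and all earlier stages are Menger, then so is stage $\xi$.
\item Assume that stage $\xi$ is Menger and that $\dot f$ is a $\PP_{\kappa,\xi}$-name for a member of $\omega^\omega$. Then, for club many $\beta$, it is forced that $\exists^\infty k\ (\dot f(k)\leq d_\beta(k))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider the conditions all of whose second coordinates are canonical names for the complement of the union of a finite set and finitely many earlier generic reals. By induction on $\xi$, they form a dense subset of $\PP^S_\xi$ of size at most $\kappa$. Given a covering scheme $\Oo$ and such a condition $r$, let $f_r(k)$ be the least $n$ such that $r$ passes $\Oo_{k,n}$. By \eqref{D} and $\kappa<\nu$, all large enough $\beta$ work for all these $r$.

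(b) Let $\Oo$ be a covering scheme at stage $\xi$, and let $\zeta<\xi$. In each test, replace $b$ by its projection to $\ro(\PP^T_\zeta)$. This does not change which $r\in\PP^S_\zeta$ pass the test. So we obtain a covering scheme at stage $\zeta$, and a club for it. As $\PP^S_\xi=\bigcup_{\zeta<\xi}\PP^S_\zeta$, the intersection of these fewer than $\nu$ clubs is as required.

(c) Let $S$ have one point, and let $\Oo_{k,n}$ consist of the tests $(S,\bv{\dot f(k)\leq n'},\la\mathrm{id}\ra)$ for $n'\leq n$. This scheme covers. For $\beta$ in its club, every condition is compatible with $\bv{\dot f(k)\leq d_\beta(k)}$ for infinitely many $k$.
\end{proof}

\section{Ultrafilters that preserve the Menger property}\label{SecUf}

This section deals with the successor step. Fix $\xi$ with $\kappa\leq\xi<\mu$, and assume that $\dot F_\eta$ has been chosen for all $\eta<\xi$. Put
\[\rho=\Delta(\xi)+1,\qquad\PP_\alpha=\PP_{\alpha,\xi},\qquad\BB=\PP_\rho,\qquad\PP^S=\PP^S_\xi.\]
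We must choose a $\BB$-name for an ultrafilter. By counting nice names, $|\ro(\PP^S)|\leq\nu$ for every frame $S$.

The \emph{blocks} of a frame $S$ are the classes of the relation $\delta(x,y)\geq\rho$. If $x$ and $y$ lie in the same block, then $\sigma_x$ and $\sigma_y$ agree on $\BB$. A function on $S$ is \emph{admissible} if it is constant on each block.

We begin with a criterion for the existence of a single $\BB$-name whose copies jointly satisfy given constraints.

\begin{definition}\label{DefProh}
Let $Z$ be a product of nonempty finite sets. A \emph{prohibition} is a triple $(S,b,\bar w)$, where $S$ is a frame, $b\in\ro(\PP^S)$, and $\bar w=\la w_x:x\in S\ra$ is a family of restrictions of members of $Z$ to finite sets of coordinates. A $\BB$-name $\dot z$ for a member of $Z$ (as computed in the extension) \emph{obeys} it if
\[b\wedge\bigwedge_{x\in S}\sigma_x\bv{w_x\subseteq\dot z}=0.\]
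An \emph{obstruction} for a set $\Pi$ of prohibitions consists of a frame $T$, finitely many $(S_i,b_i,\bar w^i)\in\Pi$ (repetitions allowed) and embeddings $\psi_i:S_i\to T$ such that
\begin{enumerate}[(i)]
\item $\bigwedge_i\psi_i(b_i)\neq0$, and
\item for every admissible $\la z_y:y\in T\ra\in Z^T$ there is an $i$ with $w^i_x\subseteq z_{\psi_i(x)}$ for all $x\in S_i$.
\end{enumerate}
\end{definition}

Clause (ii) involves only finitely many coordinates, so it is absolute.

\begin{lemma}[Compactness]\label{compact}
If $\Pi$ has no obstruction, then some $\BB$-name obeys all members of $\Pi$.
\end{lemma}
\begin{proof}
Replacing each $b$ by the conditions below it, we may assume that the members of $\Pi$ have the form $(S,r,\bar w)$ with $r\in\PP^S$.

Let $\alpha\leq\rho$, and let $G_\alpha$ be $\PP_\alpha$-generic. If $S$ is an $\alpha$-frame, then all the copies in $\PP^S$ share $\PP_\alpha$. In $V[G_\alpha]$, call $(S,r,\bar w)$ an \emph{$\alpha$-prohibition} if $S$ is an $\alpha$-frame and $r\re\PP_\alpha\in G_\alpha$. An \emph{$\alpha$-obstruction} for a set of $\alpha$-prohibitions is an obstruction in which $T$ is an $\alpha$-frame and the conditions $\psi_i(r_i)$ have a common extension $r$ with $r\re\PP_\alpha\in G_\alpha$. For $\gamma<\alpha$, every $\alpha$-prohibition is a $\gamma$-prohibition and every $\alpha$-obstruction is a $\gamma$-obstruction.

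By recursion on $\alpha\leq\rho$, choose $\PP_\alpha$-names for sets $\Pi_\alpha$ such that
\begin{enumerate}[(1)]
\item $\Pi\subseteq\Pi_0$, and $\Pi_\alpha$ contains every $\alpha$-prohibition in $\bigcup_{\gamma<\alpha}\Pi_\gamma$;
\item in $V[G_\alpha]$, $\Pi_\alpha$ is a maximal set of $\alpha$-prohibitions without an $\alpha$-obstruction.
\end{enumerate}
This is possible by Zorn's lemma. Indeed, by (1), an $\alpha$-obstruction made from members of the earlier sets would be a $\gamma$-obstruction for a single $\Pi_\gamma$.

\begin{claim}
Let $\alpha<\rho$ and $(S,r,\bar w)\in\Pi_\alpha$. Let $S_1,\dots,S_n$ be the classes of the relation $\delta(x,y)>\alpha$ on $S$. Then $(S_i,r\re S_i,\bar w\re S_i)\in\Pi_\alpha$ for some $i$.
\end{claim}

Suppose not. By maximality, for each $i$, adding $(S_i,r\re S_i,\bar w\re S_i)$ to $\Pi_\alpha$ creates an $\alpha$-obstruction. Let $T_i$ be its frame, let $q_i$ be its common extension, and let $\Psi_i\neq\emptyset$ be the set of embeddings $S_i\to T_i$ that it uses for the added prohibition.

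Let $T$ be the $\alpha$-sum of the $T_i$. By (M2), the $q_i$ have a common extension $q\in\PP^T$ with $q\re\PP_\alpha\in G_\alpha$. Whenever $\psi_i\in\Psi_i$ for all $i$, the union $\psi=\psi_1\cup\dots\cup\psi_n$ is an embedding of $S$ into $T$, because $\delta=\alpha$ between different classes of $S$. Moreover $q\leq\psi(r)$.

Now take $(S,r,\bar w)$ under all these unions, together with the members of $\Pi_\alpha$ used in the $n$ obstructions. An admissible member of $Z^T$ either realizes the pattern of one of the latter, or realizes $\bar w\re S_i$ at some $\psi_i\in\Psi_i$ for every $i$. In the second case it realizes $\bar w$ at the union of these $\psi_i$. So we have an $\alpha$-obstruction for $\Pi_\alpha$, contradicting (2). This proves the claim.

\smallskip
In $V[G_\rho]$ there is a $z\in Z$ such that no $(S,r,\bar w)\in\Pi_\rho$ satisfies $\bigcup_{x\in S}w_x\subseteq z$. Otherwise, as $Z$ is compact, finitely many members of $\Pi_\rho$ would exclude every $z$. The $\rho$-sum of their frames has a single block, so by (M2) they would form a $\rho$-obstruction. Let $\dot z$ be a $\BB$-name for such a $z$.

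Suppose that $\dot z$ does not obey $(S,r,\bar w)\in\Pi$. Take a $\PP^S$-generic $G\ni r$ for which $w_x\subseteq\sigma_x(\dot z)$ for all $x\in S$. If $S'\subseteq S$ is an $\alpha$-frame, then $G$ induces the same $\PP_\alpha$-generic filter through every $x\in S'$, and we use this filter to interpret $\Pi_\alpha$.

Choose $S'$ of least size such that, for some $\alpha\leq\rho$, $S'$ is an $\alpha$-frame and $(S',r\re S',\bar w\re S')\in\Pi_\alpha$. By (1), we may take $\alpha$ to be the largest ordinal $\leq\rho$ for which $S'$ is an $\alpha$-frame. If $\alpha=\rho$, this contradicts the choice of $\dot z$. If $\alpha<\rho$, then the relation $\delta>\alpha$ has at least two classes on $S'$, and the claim contradicts the minimality of $S'$.
\end{proof}

Next we introduce tests that also refer to the second coordinates of conditions in the new iterand.

\begin{definition}\label{DefMarked}
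A \emph{marked test} on $S$ is a triple $\tau=(T,b,\la(\varphi_j,u_j):j<p\ra)$, where $(T,b,\la\varphi_j:j<p\ra)$ is a test and $u_j:\dom\varphi_j\to[\omega]^{<\omega}$. Let $r\in\PP^S$, and let $\bar Y=\la\dot Y_x:x\in S\ra$ be $\BB$-names for subsets of $\omega$. The pair $(r,\bar Y)$ \emph{passes} $\tau$ if
\[b\wedge\bigwedge_{j<p}\Big(\varphi_j(r)\wedge\bigwedge_{x\in\dom\varphi_j}\sigma_{\varphi_j(x)}\bv{u_j(x)\subseteq\dot Y_x}\Big)\neq0.\]
\emph{Marked nets} and \emph{marked schemes} are formed from marked tests as in Definition \ref{DefMenger}.

A $\BB$-name $\dot U$ for an ultrafilter \emph{respects} a marked net $\Nn$ on $S$ if $(r,\bar Y)$ passes $\Nn$ whenever $r$ forces $\sigma_x(\dot Y_x)\in\sigma_x(\dot U)$ for all $x\in S$.
\end{definition}

We shall use three simple properties of marked tests.
\begin{enumerate}[(T1)]
\item Assume $r'\leq r$ and $r'\Vdash\sigma_x(\dot Y'_x)\subseteq\sigma_x(\dot Y_x)$ for all $x\in S$. Then every marked test passed by $(r',\bar Y')$ is passed by $(r,\bar Y)$. This follows from (M3).
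\item An embedding $\psi:S\to S'$ turns a marked test $\tau$ on $S$ into a marked test $\psi\tau$ on $S'$, by composing all $\varphi_j$ and $u_j$ with $\psi^{-1}$. A pair $(r,\bar Y)$ passes $\psi\tau$ iff $(\psi^{-1}(r),\bar Y\circ\psi)$ passes $\tau$.
\item Finitely many marked tests on $S$ have a \emph{conjunction}, which a pair passes iff it passes each of them. To form it, take the $0$-sum of the frames and the meet of the Boolean values, and concatenate the lists.
\end{enumerate}
Applying these operations to all members, we obtain marked nets $\psi\Nn$ and $\bigwedge_i\Nn_i$.

\begin{definition}\label{DefRegular}
For $0<M<\omega$, an \emph{$M$-coloring} is a nice $\BB$-name $\dot f$ for a function from $\omega$ to $M$. For $\chi:S\to M$, let $\dot f_\chi=\la\dot f^{-1}\{\chi(x)\}:x\in S\ra$.

A marked net $\Nn$ on $S$ is \emph{$M$-regular} if, for every $r\in\PP^S$ and every $M$-coloring $\dot f$, there is an admissible $\chi:S\to M$ such that $(r,\dot f_\chi)$ passes $\Nn$.

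A set $\Gamma$ of marked nets is \emph{regular} if $\bigwedge_i\psi_i\Nn_i$ is $M$-regular for every $M$, every finite list of nets $\Nn_i\in\Gamma$, and all embeddings $\psi_i$ of their frames into a common frame.
\end{definition}

\begin{lemma}\label{regular}
A set $\Gamma$ of marked nets is regular iff some $\BB$-name for an ultrafilter respects all its members.
\end{lemma}
\begin{proof}
Assume that $\dot U$ respects all members of $\Gamma$. Let $r\in\PP^T$, and let $\dot f$ be an $M$-coloring. Choose $r'\leq r$ and $\chi:T\to M$ such that $r'$ forces $\sigma_y(\dot f^{-1}\{\chi(y)\})\in\sigma_y(\dot U)$ for all $y\in T$. Then $\chi$ is admissible. By (M3) and (T2), $(r',\dot f_\chi)$ passes $\psi\Nn$ for every $\Nn\in\Gamma$ and every embedding $\psi$ of its frame into $T$. By (T1), so does $(r,\dot f_\chi)$.

Conversely, assume that $\Gamma$ is regular. Let $Z$ be the set of all functions that assign to each $M$-coloring, for each $M$, a color $c<M$. Let $\Pi$ consist of the triples $(S,r,\la\{(\dot f_x,c_x)\}:x\in S\ra)$ such that the pair $(r,\la\dot f_x^{-1}\{c_x\}:x\in S\ra)$ does not pass some $\Nn\in\Gamma$ on $S$.

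Suppose that $\Pi$ has an obstruction. Let $T$ be its frame, and let $(S_i,r_i,\bar w^i)$, $\psi_i$ and $\Nn_i$ be its prohibitions, its embeddings and the corresponding nets. Take $r\in\PP^T$ below all $\psi_i(r_i)$. Let $\dot f$ be the product of the finitely many colorings that occur, so that a color of $\dot f$ specifies a color of each of them. By regularity, there is an admissible $\chi$ such that $(r,\dot f_\chi)$ passes every $\psi_i\Nn_i$. The colors specified by $\chi$ extend to an admissible member of $Z^T$, which realizes $\bar w^i$ at $\psi_i$ for some $i$. By (T1) and (T2), the pair associated with the $i$-th prohibition then passes $\Nn_i$, a contradiction.

By Lemma \ref{compact}, some $\dot z$ obeys $\Pi$. In the $\BB$-extension, call the sets $\dot f^{-1}\{\dot z(\dot f)\}$ \emph{selected}. Every finite partition of $\omega$ has a selected piece. So $\omega$ is not a finite union of sets that include no selected set. Hence there is an ultrafilter each of whose members includes a selected set. Let $\dot U$ name one.

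Let $\Nn\in\Gamma$ be a net on $S$, and assume that $r$ forces $\sigma_x(\dot Y_x)\in\sigma_x(\dot U)$ for all $x\in S$. Find $r'\leq r$, colorings $\dot f_x$ and colors $c_x$ such that $r'$ forces, in the copy indexed by $x$, that $\dot z(\dot f_x)=c_x$ and $\dot f_x^{-1}\{c_x\}\subseteq\dot Y_x$. As $\dot z$ obeys $\Pi$, the pair $(r',\la\dot f_x^{-1}\{c_x\}:x\in S\ra)$ passes $\Nn$. By (T1), so does $(r,\bar Y)$.
\end{proof}

A second application of compactness shows that regularity at $r$ is witnessed by a single unmarked test. This is what makes the induction hypothesis applicable.

\begin{lemma}\label{open}
For each marked net $\Nn$ on $S$ there is an unmarked net $\Nn^*$ on $S$ with the following property. If $\Nn$ is $M$-regular and $r\in\PP^S$, then there are a test $\tau^*\in\Nn^*$ passed by $r$ and a finite $\Nn'\subseteq\Nn$ such that
\begin{itemize}
\item[$(\star)$] for every $r'$ passing $\tau^*$ and every $M$-coloring $\dot f$, there is an admissible $\chi$ such that $(r',\dot f_\chi)$ passes $\Nn'$.
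\end{itemize}
\end{lemma}
\begin{proof}
Given finitely many $\tau_i=(T_i,b_i,\la(\varphi_{i,j},u_{i,j})\ra_j)\in\Nn$ and embeddings $\psi_i$ of the $T_i$ into a frame $T^*$, form the test
\begin{equation}\label{star}
\Big(T^*,\ \bigwedge_i\psi_i(b_i),\ \la\psi_i\circ\varphi_{i,j}\ra_{i,j}\Big).
\end{equation}
Let $\Nn^*$ be the set of these tests. It has size at most $\kappa$.

Let $\Nn$ be $M$-regular, let $r\in\PP^S$, and put $Z=M^\omega$. For each admissible $\chi:S\to M$ and each $\tau=(T,b,\la(\varphi_j,u_j)\ra_j)\in\Nn$, consider
\[\Big(T,\ b\wedge\bigwedge_j\varphi_j(r),\ \bar w\Big),\quad\text{where }w_y=\bigcup\{u_j(x)\times\{\chi(x)\}:\varphi_j(x)=y\}.\]
If some $w_y$ is not a function, then $(r,\dot f_\chi)$ passes $\tau$ for no $\dot f$, and we discard this triple. Otherwise it is a prohibition, and $\dot f$ obeys it exactly when $(r,\dot f_\chi)$ does not pass $\tau$.

By $M$-regularity, no coloring obeys all these prohibitions. So Lemma \ref{compact} gives an obstruction, with a frame $T^*$, pairs $(\chi_i,\tau_i)$ and embeddings $\psi_i$. Let $\tau^*$ be the test \eqref{star}, and let $\Nn'$ be the set of the $\tau_i$. Clause (i) of Definition \ref{DefProh} says that $r$ passes $\tau^*$.

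Let $r'$ pass $\tau^*$, and let $\dot f$ be an $M$-coloring. Take a $\PP^{T^*}$-generic filter containing all $\psi_i(b_i)$ and all $\psi_i(\varphi_{i,j}(r'))$. The interpretations of the names $\sigma_y(\dot f)$, for $y\in T^*$, form an admissible member of $Z^{T^*}$. By clause (ii), it realizes the $i$-th pattern for some $i$. Then $(r',\dot f_{\chi_i})$ passes $\tau_i$.
\end{proof}

The next lemma is the version for amalgams of the ultrafilter constructions of Canjar \cite{Canjar} and of Blass and Shelah \cite{BS89}.

\begin{lemma}\label{uf}
Assume that stage $\xi$ is Menger. Then there is a $\BB$-name $\dot U$ for a nonprincipal ultrafilter with the following property. If $\Oo$ is a marked scheme and $\dot U$ respects every $\Oo_k$, then for club many $\beta$, $\dot U$ respects $\Oo[d_\beta,m]$ for all $m<\omega$.
\end{lemma}
\begin{proof}
Let $S_0$ be a one-point frame. For $m<\omega$, consider the marked net consisting of the tests $(S_0,1,\la(\mathrm{id},\{n\})\ra)$ for $n\geq m$. Let $\Gamma_0$ be the set of these nets. A name for an ultrafilter respects all of them iff it is forced to be nonprincipal. So $\Gamma_0$ is regular by Lemma \ref{regular}.

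As $\nu^\kappa=\nu$, we can list all marked schemes as $\la\Oo^\gamma:\gamma<\nu\ra$. Say that $\gamma$ is \emph{active} in a set of nets if that set contains $\Oo^\gamma_k$ for all $k$. We define a continuous increasing sequence $\la\Gamma_\beta:\beta<\nu\ra$ of regular sets of size less than $\nu$. To obtain $\Gamma_{\beta+1}$ from $\Gamma_\beta$, carry out the following two steps in turn, omitting a step if it would destroy regularity.
\begin{enumerate}[(A)]
\item Add $\Oo^\gamma[d_\beta,m]$ for all $m<\omega$ and all $\gamma<\beta$ that are active in $\Gamma_\beta$.
\item Add $\Oo^\beta_k$ for all $k<\omega$.
\end{enumerate}
Regularity has finite character. So it persists at limit stages, and $\Gamma=\bigcup_{\beta<\nu}\Gamma_\beta$ is regular.

\begin{claim}
Step (A) is carried out for club many $\beta$.
\end{claim}

Let a \emph{datum} $e$ consist of a frame $T$, a number $M$, finitely many nets $\Nn_i\in\Gamma$, finitely many ordinals $\gamma_j$ active in $\Gamma$, and embeddings $\psi_i$ and $\psi'_j$ of the corresponding frames into $T$. Define a marked scheme on $T$ by
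\[\Rr_{k,n}=\bigwedge_i\psi_i\Nn_i\wedge\bigwedge_j\psi'_j\Oo^{\gamma_j}_{k,n}.\]
Each $\Rr_k$ is $M$-regular, because $\Gamma$ is regular. Let $\Qq_{k,n}$ be the set of those $\tau^*\in(\Rr_k)^*$ for which $(\star)$ holds with $\Rr_{k,n}$ in place of $\Nn'$. By Lemma \ref{open}, $\Qq$ is a covering scheme on $T$. Let $C_e$ be a club witnessing the Menger property for $\Qq$.

If $\beta\in C_e$, $m<\omega$ and $r\in\PP^T$, then $r$ passes $\Qq_{k,d_\beta(k)}$ for some $k\geq m$. By $(\star)$, it follows that
\begin{equation}\label{bounded}
\bigwedge_i\psi_i\Nn_i\wedge\bigwedge_j\psi'_j\Oo^{\gamma_j}[d_\beta,m]\quad\text{is $M$-regular.}
\end{equation}

Say that $e$ is \emph{below $\beta$} if its nets $\Nn_i$ are in $\Gamma_\beta$ and its ordinals $\gamma_j$ are less than $\beta$. Fewer than $\nu$ data are below any given $\beta$, and a datum below a limit ordinal is below a smaller ordinal. So, for club many $\beta$, we have $\beta\in C_e$ for every $e$ below $\beta$. For such $\beta$, step (A) preserves regularity: given a finite conjunction of nets from the enlarged set, apply \eqref{bounded} with the largest $m$ occurring in it. This proves the claim.

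\smallskip
By Lemma \ref{regular}, some $\dot U$ respects all members of $\Gamma$. It is nonprincipal because $\Gamma_0\subseteq\Gamma$. Assume that $\dot U$ respects every $\Oo^\gamma_k$. Then $\dot U$ witnesses that step (B) at stage $\gamma$ preserves regularity, so $\gamma$ is active in $\Gamma_{\gamma+1}$. By the claim, for club many $\beta$, the set $\Gamma$ contains $\Oo^\gamma[d_\beta,m]$ for all $m$.
\end{proof}

\begin{theorem}\label{succ}
Assume that stage $\xi$ is Menger, and let $\dot F_\xi=\dot U$ be as in Lemma \ref{uf}. Then stage $\xi+1$ is Menger.
\end{theorem}
\begin{proof}
For any frame, the nodes added at stage $\xi$ correspond to its blocks. Let $\Oo$ be a covering scheme on $S$ at stage $\xi+1$. Replacing each Boolean value by a countable maximal antichain below it, we may assume that every test has the form $\tau=(T,q,\la\varphi_j\ra_j)$, where $q\in\PP^T_{\xi+1}$ is a condition with a value $(t_X,\dot W_X)$ at every block $X$ of $T$.

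Fix an admissible family of stems $\bar s=\la s_x:x\in S\ra$. Let $r\in\PP^S$, and let $\bar Y$ be an admissible family of names for members of $\dot U$. Write $r^\frown(\bar s,\bar Y)$ for the condition in $\PP^S_{\xi+1}$ that extends $r$ by the value $(s_x,\dot Y_x)$ at the block of $x$.

We translate the test $\tau$ into a marked test. For a block $X$ of $T$, consider the stem $t_X$ and the stems $s_x$ such that $\varphi_j(x)\in X$ for some $j$. If for some $X$ these are not linearly ordered by end-extension, then no condition $r^\frown(\bar s,\bar Y)$ passes $\tau$, and we discard $\tau$. Otherwise let $v_X$ be the longest of them, and put
\[b=(q\re J^T_\xi)\wedge\bigwedge_X\bv{v_X\setminus t_X\subseteq\dot W_X},\qquad u_j(x)=v_X\setminus s_x\ \text{ where }\varphi_j(x)\in X.\]
Finitely many conditions of $\MM(U)$ have a common extension iff their stems are initial segments of the longest stem $v$, and $v\setminus s\subseteq Y$ for each of the conditions $(s,Y)$. Therefore $r^\frown(\bar s,\bar Y)$ passes $\tau$ iff $(r,\bar Y)$ passes the marked test $(T,b,\la(\varphi_j,u_j)\ra_j)$. In this way $\Oo$ becomes a marked scheme $\Oo^{\bar s}$.

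We check that $\dot U$ respects each $\Oo^{\bar s}_k$. Let $\bar Y$ be any family of names, and assume that $r$ forces $\sigma_x(\dot Y_x)\in\sigma_x(\dot U)$ for all $x$. Let $\dot Y'_x$ name the intersection of the $\dot Y_y$ for $y$ in the block of $x$ if this intersection is in $\dot U$, and $\omega$ otherwise. Then $r^\frown(\bar s,\bar Y')$ is a condition, so it passes $\Oo_k$. Hence $(r,\bar Y')$ passes $\Oo^{\bar s}_k$, and by (T1) so does $(r,\bar Y)$.

Lemma \ref{uf} now gives a club for each of the countably many $\bar s$. For $\beta$ in their intersection, every condition of the form $r^\frown(\bar s,\bar Y)$ passes $\Oo[d_\beta,m]$ for all $m$. These conditions are dense in $\PP^S_{\xi+1}$.
\end{proof}

\section{Consistency results}\label{SecMain}

By Lemma \ref{basic} and Theorem \ref{succ}, we can choose the ultrafilters in Definition \ref{DefMatrix} by recursion so that every stage $\xi\leq\mu$ is Menger. We record the properties of the resulting matrix.

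\begin{lemma}\label{props}
\begin{enumerate}[(a)]
\item Every real of $V_{\kappa,\mu}$ lies in $V_{\alpha,\xi}$ for some $\alpha<\kappa$ and $\xi<\mu$.
\item For all $\alpha<\kappa$ and $\xi<\mu$ there is an $\eta<\mu$ such that no set in $V_{\alpha,\xi}$ splits $m_\eta$.
\item For each $\alpha<\kappa$, $V_{\kappa,\mu}$ contains a Cohen real $c_\alpha$ over $V_{\alpha,\mu}$. For each $\xi<\mu$, it contains a Cohen real $e_\xi$ over $V_{\kappa,\xi}$.
\item The family $\{m_\alpha:\alpha<\kappa\}$ is mad in $V_{\kappa,\mu}$.
\item For every $f\in\omega^\omega\cap V_{\kappa,\mu}$ there are club many $\beta<\nu$ with $\exists^\infty k\ (f(k)\leq d_\beta(k))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clause (a) follows from the ccc and finite supports. For (b), take $\eta\geq\max\{\kappa,\xi\}$ with $\Delta(\eta)\geq\alpha$. Clause (e) is Lemma \ref{basic}(c).

For $\alpha<\kappa$, the set $\{\eta<\mu:\Delta(\eta)<\alpha\}\cup[\alpha,\alpha+\omega)$ is closed. By (M4), its poset is $\PP_{\alpha,\mu}$ followed by an FS iteration of length $\omega$ of nontrivial posets, beginning with $\MM(F_\alpha)$. Such an iteration adds a Cohen real, which gives $c_\alpha$. In the same way, the nodes in $[\xi,\xi+\omega)$ give $e_\xi$. This proves (c).

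The family in (d) is almost disjoint by construction. Let $x\in V_{\alpha,\mu}$ be infinite and almost disjoint from $m_\eta$ for all $\eta<\alpha$. Then $x$ is $F_\alpha$-positive. We have just seen that $m_\alpha$ is $\MM(F_\alpha)$-generic over $V_{\alpha,\mu}$, so $x\cap m_\alpha$ is infinite. By (a), the family is maximal.
\end{proof}

To form the third axis we use the following fact from \cite[Sect.~1]{GKMS}. Let $\QQ$ be ccc, let $\Theta$ be a large regular cardinal, and let $N\prec H(\Theta)$ contain $\QQ$ and be closed under countable sequences. Then $\QQ\cap N\lessdot\QQ$. Moreover, for $\QQ$-generic $G$, the reals added by $G\cap N$ are exactly the interpretations of the nice $\QQ$-names for reals that belong to $N$.

\begin{theorem}\label{main}
Let $\kappa<\mu$ and $\theta$ be uncountable regular cardinals, and let $\lambda=\lambda^{\aleph_0}\geq\mu,\theta$. Then there is a ccc poset forcing $\sss=\nonM=\kappa$, $\rr=\covM=\mu$, $\bb=\min\{\kappa,\theta\}$, $\dd=\max\{\mu,\theta\}$, $\af\leq\kappa$ and $\cc=\lambda$.
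\end{theorem}
\begin{proof}
Call the ground model $V_0$, and let $\nu=(2^\lambda)^+$. Let $\CC_\nu$ add $\nu$ Cohen reals $d_\beta$ in the space of nondecreasing functions. The extension $V$ satisfies $\nu^\kappa=\nu$ and \eqref{D}. So in $V$ we can build the matrix of Lemma \ref{props}. Put $\QQ=\CC_\nu*\dot\PP_{\kappa,\mu}$, which is ccc.

In $V_0$, choose an increasing sequence $\la N_i:i<\theta\ra$ of countably closed elementary submodels of $H(\Theta)$ of size $\lambda$, with $N_i\in N_{i+1}$. We require that $\lambda\subseteq N_0$, and that $N_0$ contains $\QQ$ and sequences of nice names for the reals $d_\beta$, $m_\eta$, $c_\alpha$ and $e_\xi$. The posets
\[(\CC_\nu*\dot\PP_{\alpha,\xi})\cap N_i\qquad(\alpha\leq\kappa,\ \xi\leq\mu,\ i<\theta)\]
form a three-dimensional array of complete suborders of $\QQ$. The union $N=\bigcup_{i<\theta}N_i$ is countably closed, and we show that $\QQ\cap N$ is as required.

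Let $G$ be $\QQ$-generic over $V_0$, and let $W=V_0[G\cap N]$. All the reals $m_\eta$, $c_\alpha$ and $e_\xi$ belong to $W$. Put $\beta_i=\sup(N_i\cap\nu)$. Then $\beta_i\in N_{i+1}\cap\nu$, so $g_i:=d_{\beta_i}$ belongs to $W$. We claim that
\begin{equation}\label{G}
\text{for each $f\in\omega^\omega\cap W$ and all large enough $i<\theta$, }\ \exists^\infty k\ \big(f(k)\leq g_i(k)\big).
\end{equation}
Indeed, $f$ has a name $\dot f$ in some $N_j$. By Lemma \ref{props}(e) and the ccc, there is a club $C\subseteq\nu$ in $V_0$ such that $\QQ$ forces $\exists^\infty k\ (\dot f(k)\leq d_\beta(k))$ for all $\beta\in C$. By elementarity we may take $C\in N_j$. Then $\beta_i\in C$ for all $i\geq j$, which proves \eqref{G}.

We now compute in $W$. All the relations between reals used below are absolute between $W$ and $V_0[G]$, and both models have the same cofinalities as $V_0$.

\smallskip
\underline{$\sss=\nonM=\kappa$ and $\rr=\covM=\mu$}. By Lemma \ref{props}(a), any fewer than $\kappa$ reals lie in a single $V_{\alpha,\xi}$ with $\alpha<\kappa$ and $\xi<\mu$. So Lemma \ref{props}(b) gives $\sss\geq\kappa$. It also shows that no set splits all the $m_\eta$, so $\rr\leq\mu$.

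Every meager set is contained in one coded in some $V_{\alpha,\mu}$ with $\alpha<\kappa$, so $\{c_\alpha:\alpha<\kappa\}$ is nonmeager. Any fewer than $\mu$ codes for meager sets lie in a single $V_{\kappa,\xi}$ with $\xi<\mu$, and $e_\xi$ avoids the sets they code. Hence $\nonM\leq\kappa$ and $\covM\geq\mu$. The equalities follow from $\sss\leq\nonM$ and $\covM\leq\rr$.

\smallskip
\underline{$\bb\leq\min\{\kappa,\theta\}$ and $\dd\geq\max\{\mu,\theta\}$}. By \eqref{G}, the family $\{g_i:i<\theta\}$ is unbounded, and no family of size less than $\theta$ is dominating. In addition, $\bb\leq\nonM$ and $\covM\leq\dd$.

\smallskip
\underline{$\bb\geq\min\{\kappa,\theta\}$ and $\dd\leq\max\{\mu,\theta\}$}. Let $f\in W\cap V_{\alpha,\xi}$ be nondecreasing, and let $\eta$ be such that no set in $V_{\alpha,\xi}$ splits $m_\eta$. Each $g_i$ belongs to $V$, so the set $\{n:f(n)\leq g_i(n)\}$ belongs to $V_{\alpha,\xi}$. Apply \eqref{G} to $f\circ n_{m_\eta}$, and then apply Lemma \ref{next}. We obtain
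\[f\leq^*g_i\circ n_{m_\eta}\quad\text{for all large enough }i<\theta.\]
Hence $\{g_i\circ n_{m_\eta}:i<\theta,\ \eta<\mu\}$ is dominating. For fewer than $\min\{\kappa,\theta\}$ functions we can choose first a common $\eta$ and then a common $i$, so they are bounded.

\smallskip
\underline{$\af\leq\kappa$ and $\cc=\lambda$}. The family $\{m_\alpha:\alpha<\kappa\}$ belongs to $W$ and is mad even in $V_0[G]$. Finally, $|\QQ\cap N|\leq\lambda=\lambda^{\aleph_0}$, and $W$ contains the distinct reals $d_\beta$ for $\beta<\lambda$.
\end{proof}

\begin{corollary}\label{cor}
Let $\kappa_1<\kappa_2<\kappa_3$ be uncountable regular cardinals, and let $\lambda=\lambda^{\aleph_0}\geq\kappa_3$. Each of the following is forced by a ccc poset, together with $\cc=\lambda$.
\begin{enumerate}[(a)]
\item $\bb=\af=\sss=\kappa_1<\rr=\uu=\kappa_2<\dd=\kappa_3$.
\item $\bb=\kappa_1<\sss=\kappa_2<\dd=\rr=\kappa_3$.
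\end{enumerate}
\end{corollary}
\begin{proof}
For (a), apply Theorem \ref{main} with $(\kappa,\mu,\theta)=(\kappa_1,\kappa_2,\kappa_3)$. Then $\af=\kappa_1$ because $\bb\leq\af$, and $\uu=\rr$ by Aubrey's inequality $\rr\geq\min\{\uu,\dd\}$ \cite{Aubrey}. For (b), take $(\theta,\kappa,\mu)=(\kappa_1,\kappa_2,\kappa_3)$.
\end{proof}

\begin{remark}
In the model of Corollary \ref{cor}(a) we have $\uu<\dd$, yet no nonprincipal ultrafilter is generated by a $\subseteq^*$-chain. A well-ordered generating subchain of least length would satisfy the hypothesis of Proposition \ref{dichotomy}, while both alternatives of its conclusion fail. By contrast, the small ultrafilter in \cite{BS89} is generated by a chain.
\end{remark}

\section{Discussion and questions}\label{SecQ}

Our unsplit reals are fully generic along the $\theta$-axis only. This axis can carry either $\bb$ or $\dd$, so the two constellations of Corollary \ref{cor} are obtained in different models. To combine them one would need two families of unsplit reals, each fully generic along an axis on which the other is restricted. We have not been able to do this.

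\begin{question}
Is $\bb<\sss\leq\rr<\dd$ consistent?
\end{question}

The proof of Lemma \ref{compact} is a recursion along the rows, and it uses that the rows are linearly ordered. As a result $\rr$ is regular in our models. A version of the lemma for iterations along an arbitrary $\sigma$-directed order would be a natural way to approach the next question.

\begin{question}
Is it consistent that $\uu<\dd$ and $\uu$ is singular?
\end{question}

Finally, our models satisfy $\sss=\nonM$ and $\rr=\covM$. These positions are not ruled out by the order of the cardinals in Cicho\'n's maximum \cite{GKMS}, which suggests asking the following.

\begin{question}
Is Cicho\'n's maximum consistent with $\bb<\sss$, or with $\rr<\dd$?
\end{question}

\end{document}
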